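# Indistinguishability forces the replicator equation in coinfection systems with $N$ strains and any multiplicity of infection

Claude

*Autonomous unpublished manuscript*

## Abstract

Which strains of a pathogen coexist depends on many traits and on what happens inside multiply infected hosts. For similar strains, several SIS models with at most two infections per host have been reduced to a replicator equation, each by its own computation. We prove that this reduction follows from one modelling principle: identical strains can be merged without changing the dynamics. We first classify the smooth compartmental models that obey this principle. Their neutral dynamics is always generated by a finite Markov chain of ancestral lineages. If infections can be traced back to singly infected hosts, the neutral manifold is then globally attracting, and the frequencies of similar strains follow a replicator equation. This holds for any finite multiplicity of infection, any finite host structure and any smooth incidence, whether prevalence is steady, periodic or chaotic. For traits of single strains and of pairs, the equation is governed by pairwise invasion fitnesses, with three weights per trait. Near a stable equilibrium we find the form of the slow equation at every order, and hence the order at which larger groups of strains can begin to interact. As an application, we compute the invasion fitnesses of the SIS model with up to $M$ infections per host. Already for $M=3$, resistance to reinfection by the same strain can cause exclusion instead of coexistence.

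## 1. Introduction

Hosts often carry several strains of a pathogen at once, and this affects both the evolution of virulence and the maintenance of diversity [2, 5]. A model that aims to explain coexistence must not build it in. Lipsitch et al. [13] therefore asked that models be neutral when applied to indistinguishable strains, and showed that models written in an "ancestor-tracing" form have no preferred strain frequency. The next question is what a neutral model predicts when strains differ slightly.

For an SIS model with at most two infections per host, Madec and Gjini [15] found that strain frequencies follow a replicator equation, whose matrix consists of the pairwise invasion fitnesses. Le, Gjini and Madec [10] obtained the same equation when five traits vary together. Versions with continuous space [11], patches [16] and host classes [14] followed. Each of these works treats a specific SIS system with two infections per host, near a stable endemic equilibrium. The conclusion of [10] asks for an extension to other epidemiological models. It names two obstacles: the neutral manifold must be globally stable, and the slow equation must be identified for each model.

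In this article we remove both obstacles for a class of models defined by axioms. Besides smoothness and positivity, the only structural assumption is invariance under the merging of identical strains. We prove the following.

- Every such neutral model is an ancestor-tracing model (Theorem 1). This is a converse to the result of [13].
- Under a connectivity condition, its neutral manifold is globally attracting and its slow equation is a replicator equation (Theorem 2). Prevalence need not settle down.
- Near a stable equilibrium, the term of order $k$ of the slow equation is a game among at most $kd$ strains, when each trait involves $d$ strains (Theorem 3).
- Criteria for permanence and exclusion pass from the replicator equation to the full system (Theorem 4).

Several ideas come from elsewhere. Invariance under merging is called clone consistency by Ansmann and Bollenbach [3], who characterize it for unstructured communities. It is used in adaptive dynamics to constrain invasion fitness [7, 17]. A few structure coefficients are known to summarize weak selection in finite structured populations [20]. Weighting by reproductive value and relatedness is classical; see [12, 18] for changing environments and group structure. Embedding a nonlinear system in a linear one by means of partitions is the Haldane linearisation of recombination equations [1, 4]. Lemma 5 is similar in spirit to the expansion of smooth graphon parameters in homomorphism densities [6]. The main new step is that the genealogical structure is deduced from the invariance alone, for hosts that carry several strains. It then controls the nonlinear dynamics for all times.

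Section 2 defines the models and classifies their neutral systems. Section 3 states the main results, and Section 4 contains the proofs. Section 5 applies them to SIS dynamics with any number of infections per host. Section 6 discusses their scope.

## 2. The system and its neutral dynamics

### 2.1 A general coinfection model with $N$ strains

Hosts belong to finitely many *classes* $a$. A host of class $a$ has $n_a\ge0$ ordered *slots*, each holding the name of a strain. A slot may represent an active infection, a latent infection or an immune memory. A class may also record age, location, species or vaccination. A class without slots is just a scalar variable, such as the density of susceptibles or a coordinate of a seasonal clock.

Let $\Omega$ be a finite nonempty set of strains, and $N=|\Omega|$. For $\sigma\in\Omega^{n_a}$, let $X_a(\sigma)$ be the density of hosts of class $a$ that carry $\sigma$. It is nonnegative when $n_a\geq 1$. The vector $x$ of *totals* $x_a=\sum_\sigma X_a(\sigma)$ ranges over a fixed open set $\mathcal D$, on which $x_a>0$ whenever $n_a\ge1$.

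Differences between strains are recorded in a *trait array* $\alpha:\Omega^d\to\mathbb R^\ell$. If $d=1$, each strain has its own vector of parameter deviations. If $d=2$, so does each ordered pair, and traits of a single strain are read from $\alpha(i,i)$. The five traits of [10] correspond to $d=2$ and $\ell=5$.

A *model* is a family of equations
$$\dot X=V_\Omega(X,\alpha),\tag{2.1}$$
one for each $\Omega$, defined for $\alpha$ in a fixed ball of the maximum norm around $0$.

A map $\varphi:\Omega\to\Omega'$ renames strains, and may merge some of them. Write $\varphi_*X$ for the renamed state: $(\varphi_*X)_a(\sigma')$ is the sum of $X_a(\sigma)$ over all $\sigma$ with $\varphi\circ\sigma=\sigma'$. For an array $\alpha'$ on $\Omega'$, put $(\varphi^*\alpha')(\tau)=\alpha'(\varphi\circ\tau)$. We always assume:

**(H1) Smoothness.** $V_\Omega$ is $C^\infty$, up to the boundary of the state space.

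**(H2) Positivity.** If $n_a\ge1$ and $X_a(\sigma)=0$, then $\dot X_a(\sigma)\ge0$.

**(H3) Indistinguishability.** For all $\varphi$, $X$ and $\alpha'$,
$$\varphi_*V_\Omega(X,\varphi^*\alpha')=V_{\Omega'}(\varphi_*X,\alpha').\tag{2.2}$$

For surjective $\varphi$, (H3) says that identical strains can be merged. For injective $\varphi$, it says that absent strains stay absent and have no influence.

These hypotheses hold for every model made of events of the following kind. Some hosts of given classes are drawn independently. The event occurs at a nonnegative rate that depends smoothly on $x$ and on the values of $\alpha$ at the strains they carry. It removes some of these hosts, and adds hosts whose slots are copied from the slots involved. Such events describe infection with nonlinear incidence, superinfection, joint transmission of several strains, partial clearance, acquisition of immunity and migration. The systems of [10, 14, 15] are examples.

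### 2.2 Quasi-neutrality and frequency variables

Put $\epsilon=\max_\tau|\alpha(\tau)|$. The system is *neutral* if $\epsilon=0$, and *quasi-neutral* if $\epsilon$ is small. Taking for $\Omega'$ a single point in (2.2) shows that the totals of a neutral system solve a closed equation $\dot x=v(x)$, the *single-strain model*. In general $\dot x=v(x)+O(\epsilon)$ on compact sets.

We describe the state by $x$ and by the probability distributions $P_a=X_a/x_a$ on $\Omega^{n_a}$. Hypotheses (H1)–(H3) keep their form in these variables. A *slot type* $s$ is a class together with one of its slots, and $P_s$ is the corresponding marginal of $P_a$.

Let $J$ be a finite set, whose elements we call *lineages*. A *placement* $g$ of $J$ divides $J$ into nonempty groups called hosts, gives each host a class, and puts each lineage in a slot of its host. Several lineages may share a slot. The set $\mathcal G_J$ of placements is finite.

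Each placement defines a distribution $P_g$ on $\Omega^J$: draw its hosts independently from the laws $P_a$, and read the strain in the slot of each lineage. For example, with two lineages, $P_g(i,j)$ is one of the following:

- $P_s(i)P_{s'}(j)$, if they lie in different hosts;
- the joint law of two slots, if they lie in different slots of one host;
- $P_s(i)\mathbf 1_{i=j}$, if they share a slot.

We write $\mathcal G_a$ for the placements of $J=\{1,\dots,n_a\}$. It contains the identity placement $g_a$, for which $P_{g_a}=P_a$.

### 2.3 The neutral system, $\epsilon=0$

**Theorem 1 (classification of neutral models).** *For every model there are smooth functions $r_{a,g}\ge0$ on $\mathcal D$, independent of $\Omega$, such that the neutral system is*
$$\boxed{\ \dot x=v(x),\qquad \dot P_a=\sum_{g\in\mathcal G_a\setminus\{g_a\}}r_{a,g}(x)\,(P_g-P_a).\ }\tag{2.3}$$
*Conversely, every system (2.3) with smooth $v$ and smooth $r_{a,g}\geq 0$ satisfies (H1)–(H3).*

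Thus every neutral model acts as if, at rate $r_{a,g}$, the content of a host were copied from independent parent hosts according to $g$. Taking marginals in (2.3) gives the linear system
$$\dot P_s=\sum_{s'}Q_{ss'}(x)P_{s'},\tag{2.4}$$
where $Q(x)$ is the generator of a Markov chain on slot types. The chain follows an infection backwards to its ancestors. For $s\neq s'$, $Q_{ss'}>0$ means that slots of type $s$ are filled from slots of type $s'$.

Our remaining hypothesis concerns a compact set $K\subset\mathcal D$ of totals. It says that every infection can be traced back to a singly infected host.

**(E)** There is a class $o$ with exactly one slot, such that every slot type is joined to $o$ by a directed path along which the entries of $Q$ are positive on $K$.

## 3. Reduction to the replicator equation

### 3.1 The slow manifold and the form of the slow equation

Let $z$ be a probability vector on $\Omega$ and $\pi$ a partition of $J$. Give each block of $\pi$ an independent strain with law $z$. We denote the resulting distribution on $\Omega^J$ by $z^\pi$. The slow manifold will consist of mixtures of these distributions.

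Next, let $\alpha$ be an array on $\Omega^n$ with values in a Euclidean space. A system of *weights* $\theta$ assigns a vector $\theta_{\rho,B}$ of that space to each partition $\rho$ of $\{1,\dots,n\}$ with a marked block $B$. Let $\mathbb E^i_{\rho,B}$ denote the expectation over $\tau\in\Omega^n$ when $B$ receives strain $i$ and the other blocks receive independent strains with law $z$. Define
$$f_i(z)=\sum_{\rho,B}\theta_{\rho,B}\cdot\mathbb E^i_{\rho,B}\,\alpha(\tau),\qquad \operatorname{Rep}_i(z;\theta,\alpha)=z_i\Big(f_i(z)-\sum_jz_jf_j(z)\Big).\tag{3.1}$$
This is the replicator field of an $n$-player game: $f_i$ is a polynomial of degree at most $n-1$.

For $n=1$ we have $f_i=\theta\cdot\alpha_i$. For $n=2$ there are three weights, and $f_i=\theta_0\cdot\alpha_{ii}+\sum_j(\theta_1\cdot\alpha_{ij}+\theta_2\cdot\alpha_{ji})z_j$. Subtracting from $f_i$ a term that does not depend on $i$ gives
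$$\boxed{\begin{aligned}\operatorname{Rep}_i&=z_i\big((\Lambda z)_i-z^T\Lambda z\big),\qquad \Lambda=(\lambda_i^j),\\ \lambda_i^j&=\theta_0\cdot(\alpha_{ii}-\alpha_{jj})+\theta_1\cdot(\alpha_{ij}-\alpha_{jj})+\theta_2\cdot(\alpha_{ji}-\alpha_{jj}).\end{aligned}}\tag{3.2}$$
Here $\lambda_i^j$ is the growth rate of a rare strain $i$ in a population of strain $j$, that is, the pairwise invasion fitness.

### 3.2 Main results

**Theorem 2 (the slow equation).** *Assume (E). To every continuous path $x:[0,\infty)\to K$ one can associate*

- *probability vectors $w(t)$ on the slot types,*
- *probability vectors $(q_{a,\pi}(t))_\pi$ on the partitions of the slots of each class $a$,*
- *uniformly bounded weights $\theta(t)$,*

*which do not depend on $\Omega$ or $\alpha$, and have the following property.*

*For each $N\ge2$ there are $\epsilon_0,c,C>0$ such that, if $\epsilon\le\epsilon_0$, every solution of (2.1) whose totals stay in $K$ satisfies, for all $t\ge0$ and $i\in\Omega$,*
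$$\Big|P_a(\sigma)-\sum_\pi q_{a,\pi}(t)\,z^\pi(\sigma)\Big|\le C\,E_i(t)\quad\text{whenever }\sigma\text{ contains }i,\tag{3.3}$$
$$\boxed{\ \big|\dot z_i-\operatorname{Rep}_i(z;\theta(t),\alpha)\big|\le C\epsilon\,E_i(t).\ }\tag{3.4}$$
*Here $w,q,\theta$ are associated with the totals of the solution, and*
$$z_i=\sum_sw_sP_s(i),\qquad y_i=\max_sP_s(i),\qquad E_i(t)=\epsilon z_i(t)+e^{-ct}y_i(0).$$

By (3.3), the frequency of strain $i$ in every slot type is $z_i+O(E_i)$. For $\epsilon=0$, the vector $z$ is constant and (3.3) is the global attraction of the neutral manifold. For $\epsilon>0$, after a transient, (3.4) gives the per capita growth rate of every strain, however rare, up to $O(\epsilon^2)$.

Nothing is assumed about the behaviour of $x(t)$ inside $K$. Since $\dot x=v(x)+O(\epsilon)$, the totals do stay in a compact set when $\epsilon$ is small and they start in the basin of an asymptotically stable compact set of $v$.

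For the next result, write $\alpha^{\otimes k}(\tau^1,\dots,\tau^k)=\alpha(\tau^1)\otimes\dots\otimes\alpha(\tau^k)$. This is an array on $\Omega^{kd}$.

**Theorem 3 (all orders).** *Let $x^*$ be an equilibrium of $v$ at which all eigenvalues of the Jacobian have negative real part, and assume (E) for $K=\{x^*\}$. Let $w^*$ be the stationary law of $Q(x^*)$, and put $z_i=\sum_sw^*_sP_s(i)$.*

*For every $m\ge1$ there are constant weights $\theta^1,\dots,\theta^m$, independent of $\Omega$ and $\alpha$, with the following property. Given $N$ and a compact subset of the basin of $x^*$, there are $\epsilon_0,c,C>0$ such that, for $\epsilon\le\epsilon_0$, every solution with $x(0)$ in that subset satisfies*
$$\boxed{\ \Big|\dot z-\sum_{k=1}^m\operatorname{Rep}(z;\theta^k,\alpha^{\otimes k})\Big|\le C\big(\epsilon^{m+1}+e^{-ct}\big)\quad(t\ge0).\ }\tag{3.5}$$
*The weights $\theta^1$ are those of Theorem 2 for the constant path $x^*$.*

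We make three remarks on this result.

First, take $m=1$ and start after a transient of length $O(\log(1/\epsilon))$. Gronwall's lemma then shows that $z$ stays within $O(\epsilon)$ of a solution of the replicator equation over times of order $1/\epsilon$. This extends the approximation of [10, 14, 15] to all our models.

Second, at most $kd$ strains interact at order $\epsilon^k$. For pairwise traits, interactions among three or more strains therefore cannot appear before order $\epsilon^2$, however many strains a host carries. For $d=1$, selection is independent of frequency at first order. If the first-order fitnesses coincide, the motion on the time scale $\epsilon^{-2}$ is again of the form (3.2), with $\Lambda$ quadratic in the traits. This is a dynamical counterpart, with coinfection, of the Lotka–Volterra form of invasion fitness found in [7].

Third, the description cannot be narrowed. For arbitrary weights, the sum in (3.5) is itself a model with one class and one slot that satisfies all the hypotheses.

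Our last result concerns the limit $t\to\infty$ for fixed small $\epsilon$. Its ergodic assumption holds when $K$ contains, and is attracted to, one equilibrium, one periodic orbit or one quasi-periodic torus.

**Theorem 4 (coexistence and exclusion).** *Let $d=2$ and $\alpha=\epsilon\hat\alpha$, with $\hat\alpha$ fixed of maximum norm $1$. Assume (E), and assume that every slot type can also be reached from $o$ by a path of the same kind. Suppose that the flow of $v$ has exactly one invariant probability measure carried by $K$. Let $\bar\theta$ be the mean, under this measure, of the weights along complete orbits, and let $\Lambda$ be given by (3.2) for $\bar\theta$ and $\hat\alpha$. Consider the solutions whose totals stay in $K$ and in which all strains are present initially.*

*(a) Let $\bar z(\tau)$ solve $\bar z_i'=\bar z_i((\Lambda\bar z)_i-\bar z^T\Lambda\bar z)$ with $\bar z(0)=z(t_0)$. For each $T$,*
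$$\log z_i(t_0+\tau/\epsilon)-\log\bar z_i(\tau)\longrightarrow0\qquad(\epsilon\to0),$$
*uniformly in $\tau\in[0,T]$, in $t_0\ge0$ and in the solution.*

*(b) Suppose that some positive probability vector $\zeta$ satisfies $\zeta^T\Lambda\hat z>\hat z^T\Lambda\hat z$ at every boundary equilibrium $\hat z$ of the replicator equation. Then there is $\delta>0$ such that $\liminf_{t\to\infty}z_i(t)\ge\delta$ for all $i$, all these solutions and all small $\epsilon$.*

*(c) Suppose that $\lambda_i^j<0$ for all $i\ne j$, for some strain $j$. Then there is $\delta>0$ such that, for all small $\epsilon$, $z_j(0)\ge1-\delta$ implies $z_j(t)\to1$.*

The condition in (b) is Jansen's permanence criterion [8, 9].

## 4. Proofs and computations

### 4.1 Functions compatible with merging

Fix a finite set $J$. A family of smooth maps $F_\Omega(x,P)\in\mathbb R^{\Omega^J}$ is called *natural* if $\varphi_*F_\Omega(x,P)=F_{\Omega'}(x,\varphi_*P)$ for every $\varphi$.

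**Lemma 5.** *Every natural family has the form $F_\Omega(x,P)=\sum_{g\in\mathcal G_J}c_g(x)P_g$, with smooth coefficients $c_g$ independent of $\Omega$.*

*Proof.* We define the coefficients at a monomorphic state. We then reach any other state by splitting its strains into many rare ones.

*Step 1: the coefficients.* Let $\rho=\{B_1,\dots,B_m\}$ be a partition of $J$. Put $\Omega_m=\{0,1,\dots,m\}$, and let $\sigma^\rho\in\Omega_m^J$ equal $l$ on $B_l$. As coordinates for $P$ on $\Omega_m$, use $\eta_{a,\omega}=P_a(\omega)$, where the pattern $\omega$ is not identically $0$. Set
$$F^\rho(x,\eta)=F_{\Omega_m}(x,P)(\sigma^\rho).$$

If a strain $l\in\{1,\dots,m\}$ is absent, naturality for the inclusion of $\Omega_m\setminus\{l\}$ gives $F^\rho=0$. Hence, in the Taylor expansion of $F^\rho$ at $\eta=0$, every monomial contains each of the strains $1,\dots,m$ in at least one of its patterns.

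Call a monomial *simple* if each of these strains occurs exactly once in it. Simple monomials correspond bijectively to the placements in which the sets of lineages sharing a slot are $B_1,\dots,B_m$. Indeed, each factor is a host, and $B_l$ sits in the slot where $l$ occurs. Let $c_g(x)$ be the Taylor coefficient of the monomial that corresponds to $g$.

*Step 2: splitting.* Fix $\Omega$, a state $(x,P)$ and $\sigma\in\Omega^J$. Let $\tilde\Omega=\Omega\times\{1,\dots,L\}$. Obtain $\tilde P$ from $P$ by giving each slot an independent uniform tag in $\{1,\dots,L\}$. Forgetting the tags, naturality gives
$$F_\Omega(x,P)(\sigma)=\sum_{u\in\{1,\dots,L\}^J}F_{\tilde\Omega}(x,\tilde P)\big((\sigma_j,u_j)_{j\in J}\big).\tag{4.1}$$

Sort the vectors $u$ by the partition $\rho$ of $J$ into sets on which $(\sigma_j,u_j)$ takes the same value. Only partitions with $\sigma$ constant on each block occur. If such a partition has $m$ blocks, it occurs for $L^m(1+O(1/L))$ vectors $u$.

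For one such $u$, rename the tagged strain of $B_l$ as $l$, and rename all other tagged strains as $0$. Only one tuple is mapped to $\sigma^\rho$. So the corresponding term of (4.1) equals $F^\rho(x,\eta)$, where $\eta$ describes the renamed $\tilde P$. If the pattern $\omega$ is nonzero exactly in a set $S$ of slots, then
$$\eta_{a,\omega}=L^{-|S|}\Big(P_a\{\text{slot }k\text{ holds }\sigma|_{B_{\omega_k}}\text{ for all }k\in S\}+O(1/L)\Big).$$

In particular $\eta=O(1/L)$, so the Taylor remainder after degree $m$ is $O(L^{-m-1})$. A monomial that occurs in the expansion and is not simple has at least $m+1$ nonzero entries, and is also $O(L^{-m-1})$. The simple monomial of $g$ equals $L^{-m}P_g(\sigma)+O(L^{-m-1})$.

Insert this in (4.1) and let $L\to\infty$. We obtain the sum of $c_g(x)P_g(\sigma)$ over the placements for which $\sigma$ is constant on each set of lineages sharing a slot. For the other placements $P_g(\sigma)=0$. ∎

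### 4.2 Proof of Theorem 1

By (H3), the neutral value of $\dot P_a$ is a natural family with $J=\{1,\dots,n_a\}$. Lemma 5 gives $\dot P_a=\sum_gc_g(x)P_g$. Summing over $\sigma$ gives $\sum_gc_g=0$. It remains to show that $c_g\ge0$ for $g\ne g_a$.

Use the notation of Step 1 above, and suppose that $g$ has $h$ hosts. Give the value $\delta$ to the $h$ variables in its simple monomial, and $0$ to all other variables $\eta$. A monomial in these $h$ variables contains all the strains $1,\dots,m$ only if it is divisible by their product. Hence
$$\dot P_a(\sigma^\rho)=c_g(x)\delta^h+O(\delta^{h+1}).$$
In this state $P_a(\sigma^\rho)\neq0$ only if one of the hosts of $g$ has class $a$ and pattern $\sigma^\rho$. This forces $g=g_a$. For $g\neq g_a$, (H2) therefore gives $c_g\ge0$, and we take $r_{a,g}=c_g$.

The converse holds because each $P_g$ is a nonnegative polynomial in $P$ that commutes with renaming. ∎

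### 4.3 The ancestral process

Differentiate $P_g$ by the product rule, using (2.3) for each host of $g$. In each gain term, a host of class $a$ is replaced, at rate $r_{a,g'}(x)$, by new hosts arranged according to $g'$. Each lineage follows its slot, and new hosts that receive no lineage are dropped. The result is again a placement of $J$.

So, in the neutral system, the column vector $\mathbf P(\sigma)=(P_g(\sigma))_{g\in\mathcal G_J}$ solves a closed linear equation
$$\dot{\mathbf P}=R(x)\mathbf P,\tag{4.2}$$
where $R(x)$ generates a Markov chain on $\mathcal G_J$. By construction, this chain has three properties:

1. The slot type of each lineage changes at the rates $Q(x)$, wherever the other lineages are.
2. Lineages that share a slot do so forever.
3. Lineages in different hosts stay in different hosts and move independently.

Take a continuous path $x(\cdot)$ in $K$, extended by $x(t)=x(0)$ for $t<0$. Run the chain backwards in time, with rates $R(x(u))$ at time $u$. Its transition matrix $U(t,u)$ from time $t$ to time $u\le t$ is the propagator of (4.2).

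Call a placement *separated with partition $\pi$* if each block of $\pi$ occupies one slot of a host of its own. Given a law $w$ on slot types, let $w^\pi$ be the law on these placements under which the blocks have independent slot types with law $w$. We regard $w^\pi$ as a row vector on $\mathcal G_J$.

**Lemma 6.** *Assume (E). There are probability vectors $w(t)$ on the slot types and $(q_{g,\pi}(t))_\pi$ on the partitions of $J$ such that, with $q_\pi=(q_{g,\pi})_g$,*
$$\Big|U(t,u)-\sum_\pi q_\pi(t)\,w^\pi(u)\Big|\le Ce^{-c(t-u)},\tag{4.3}$$
$$\dot q_\pi=Rq_\pi,\qquad \frac{d}{dt}w^\pi=-w^\pi R,\qquad w^\pi q_{\pi'}=\mathbf 1_{\pi=\pi'}.\tag{4.4}$$
*The constants $C,c>0$ do not depend on the path.*

*Proof.* The rates are bounded on $K$, and bounded below along the paths in (E). So a lineage, wherever it starts, is in class $o$ one time unit earlier with probability at least some $\delta>0$.

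For a single lineage this is Doeblin's condition. The rows of $U(t,u)$ differ by at most $(1-\delta)^{\lfloor t-u\rfloor}$ in total variation, and their convex hull decreases as $t$ grows. They therefore converge exponentially to a law $w(u)$, and $w(t)U(t,u)=w(u)$.

When a lineage is in class $o$, every other lineage either shares its slot or lies in another host, because $n_o=1$. By properties 2 and 3 this remains true at all earlier times. By property 1, the chain started at time $t$ is thus separated at time $u$ with probability at least $1-|J|(1-\delta)^{\lfloor t-u\rfloor}$. After separation the partition does not change. Let $q_{g,\pi}(t)$ be the probability that it is $\pi$, when the chain starts from $g$ at time $t$.

Once separated, the blocks move as independent single lineages. Conditioning on the state at time $(t+u)/2$ gives (4.3). The Markov property gives $q_\pi(t)=U(t,u)q_\pi(u)$, and independence gives $w^\pi(t)U(t,u)=w^\pi(u)$. These imply the first two identities of (4.4). The third holds because a separated placement keeps its partition. ∎

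### 4.4 Proof of Theorem 2

**Step 1: expansion in the traits.** Differentiate (2.2) $k$ times with respect to $\alpha'$ at $0$. The derivative with respect to $\alpha'(\tau')$ becomes, on the left, the sum of the derivatives with respect to $\alpha(\tau)$ over $\varphi\circ\tau=\tau'$. This says that the $k$-th derivatives of $\dot P_g(\sigma)$ with respect to $\alpha$ at $0$ form, componentwise, a natural family indexed by $J\sqcup\{1,\dots,kd\}$. Lemma 5 and Taylor's formula give, for every $m\geq 0$,
$$\dot P_g(\sigma)=\big(R(x)\mathbf P(\sigma)\big)_g+\sum_{k=1}^m\sum_{g'}\sum_{\tau\in\Omega^{kd}}c^k_{g,g'}(x)\cdot\alpha^{\otimes k}(\tau)\,P_{g'}(\sigma,\tau)+O(\epsilon^{m+1}).\tag{4.5}$$
The smooth coefficients $c^k_{g,g'}$ do not depend on $\Omega$. The same expansion holds for $\dot x$, with $J=\emptyset$ and leading term $v(x)$.

If $\sigma$ contains strain $i$, the remainder in (4.5) is $O(\epsilon^{m+1}y_i)$. Indeed, by (H3), $\dot P_g(\sigma)$ vanishes for all $\alpha$ when $i$ is absent. So do its derivatives in $\alpha$, and these are Lipschitz in $P$. Renaming $i$ as another strain produces a state without $i$, with the same totals, at distance $O(y_i)$.

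**Step 2: attraction to the neutral manifold.** Take $w$ and $q$ from Lemma 6, for the path of totals of the solution, and put $q_{a,\pi}=q_{g_a,\pi}$. Only sets $J$ of size at most $\max(d+1,\max_an_a)$ are needed, so we may use one pair $C,c$ in (4.3).

Since $\dot w=-wQ$, equation (4.5) with $m=0$ gives
$$|\dot z_i|\le C\epsilon y_i.\tag{4.6}$$
Fix $\sigma\in\Omega^J$ containing $i$, and set
$$D=\mathbf P(\sigma)-\sum_\pi q_\pi\,z^\pi(\sigma).$$
Since $z_i\le y_i$, (4.6) implies that the derivative of $z^\pi(\sigma)$ is $O(\epsilon y_i)$. By (4.4) and (4.5),
$$\dot D=RD+e,\qquad |e|\le C\epsilon y_i,\qquad |D(0)|\le Cy_i(0).$$

By the definition of $z$, we have $w^\pi\mathbf P(\sigma)=z^\pi(\sigma)$. Hence $w^\pi D=0$ for all $\pi$ and all times. Differentiating this identity gives $w^\pi e=0$. Duhamel's formula and (4.3) now yield
$$|D(t)|\le CH(t),\qquad H(t)=e^{-ct}y_i(0)+\epsilon\int_0^te^{-c(t-u)}y_i(u)\,du.$$

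For a single lineage this says that $y_i\le z_i+CH$. Also $\dot H=-cH+\epsilon y_i$. With $\kappa=4/c$ and $\epsilon$ small, (4.6) gives
$$\frac d{dt}(H-\kappa\epsilon z_i)\le-cH+2\epsilon(z_i+CH)\le-\frac c2(H-\kappa\epsilon z_i).$$
Therefore
$$H(t)\le\kappa\epsilon z_i(t)+e^{-ct/2}y_i(0).\tag{4.7}$$
After replacing $c$ by $c/2$, this proves (3.3). It also shows that $y_i\le C(z_i+e^{-ct}y_i(0))$.

**Step 3: the slow equation.** Use (4.5) with $m=1$ and a single lineage, labelled $0$. It gives
$$\dot z_i=\sum_{s,g,\tau}w_s\,c^1_{s,g}(x)\cdot\alpha(\tau)\,P_g(i,\tau)+O(\epsilon^2y_i),$$
where $g$ runs over the placements of $\{0,1,\dots,d\}$. Define
$$\theta_\pi(t)=\sum_{s,g}w_s(t)\,c^1_{s,g}(x(t))\,q_{g,\pi}(t).\tag{4.8}$$
By Step 2,
$$\dot z_i=\sum_\pi\theta_\pi\cdot\sum_\tau\alpha(\tau)\,z^\pi(i,\tau)+O(\epsilon E_i).$$

If $\{0\}$ is a block of $\pi$, the term of $\pi$ is $z_i$ times a quantity independent of $i$. Otherwise, deleting $0$ gives a partition $\rho$ of $\{1,\dots,d\}$ with a marked block $B$, namely the one that contained $0$. The inner sum is then $z_i\,\mathbb E^i_{\rho,B}\alpha(\tau)$. Setting $\theta_{\rho,B}=\theta_\pi$, we obtain
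$$\dot z_i=z_i(f_i+f_*)+O(\epsilon E_i),$$
with $f_i$ as in (3.1) and $f_*$ independent of $i$.

Since $\sum_i\dot z_i=0$, we have $f_*=-\sum_jz_jf_j+O(\epsilon^2+\epsilon e^{-ct})$. Finally, (4.6) and the bound on $y_i$ give $z_i(t)\le Ce^{C\epsilon t}y_i(0)$. So $\epsilon e^{-ct}z_i$ is absorbed in $\epsilon E_i$ once $c$ is decreased again. This proves (3.4). ∎

### 4.5 Proof of Theorem 3

Put $\xi=x-x^*$. Since $\dot x=v(x)+O(\epsilon)$ and $x^*$ is exponentially stable, $\xi=O(\epsilon+e^{-ct})$. Stars denote the objects of Lemma 6 for the constant path $x^*$. The constant $c>0$ may decrease at each step.

Call a function of $z$, $\alpha$ and $\sigma\in\Omega^J$ *universal* if it is a finite linear combination, with coefficients independent of $\Omega$, of components of
$$\sum_{\tau\in\Omega^{kd}}z^\pi(\sigma,\tau)\,\alpha^{\otimes k}(\tau).$$
Here $\pi$ is a partition of $J\sqcup\{1,\dots,kd\}$, and $k\ge0$ is the *order* of the term. Universal functions are closed under tensor products and under summation against $\alpha$. They are also closed under differentiation along a universal vector field, because this replaces one factor of $z^\pi$ by that field.

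Say that a function of time is *expandable to order $m$* if it equals a universal function of $(z(t),\alpha)$ up to $O(\epsilon^{m+1}+e^{-ct})$. Call the expansion *small* if it has no term of order $0$. For $m\geq 1$, a product is expandable to order $m$, with a small expansion, in either of these cases:

- both factors have small expansions to order $m-1$;
- one factor has a small expansion to order $m$, and the other is expandable to order $m-1$.

We need one fact about linear equations. Suppose that $\dot z$ and $G$ have small expansions to order $m$, and that $\dot W=AW+G$. Here $W(0)$ is bounded and $A$ is a constant matrix, independent of $\Omega$, with spectrum in the open left half-plane. *Then $W$ has a small expansion to order $m$.*

To see this, let $G^u$ be the universal part of $G$. Let $\partial$ denote differentiation along the universal part of $\dot z$, which raises the order by at least one. The function
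$$W^u=-\sum_{j=0}^mA^{-j-1}\partial^jG^u$$
satisfies $\partial W^u-AW^u-G^u=-A^{-m-1}\partial^{m+1}G^u$. So $W-W^u$ solves the stable linear equation with a forcing $O(\epsilon^{m+1}+e^{-ct})$, which proves the fact.

For each $J$, put $D=\mathbf P-\sum_\pi q^*_\pi z^\pi$. We prove by induction on $m$ that $\dot z$, $\xi$ and all the vectors $D$ have small expansions to order $m$. From (4.5), $w^*Q^*=0$, $Q\mathbf 1=0$ and $R^*q^*_\pi=0$, we obtain
$$\begin{aligned}\dot z_i&=w^*\big(Q(x)-Q^*\big)\big((P_s(i))_s-z_i\mathbf 1\big)+\text{trait terms},\\ \dot\xi&=v'(x^*)\xi+\big(v(x)-v'(x^*)\xi\big)+\text{trait terms},\\ \dot D&=R^*D+\big(R(x)-R^*\big)\mathbf P-\sum_\pi q_\pi^*\frac{d}{dt}z^\pi+\text{trait terms}.\end{aligned}$$
The trait terms are those with $k\ge1$ in (4.5), together with the remainder. Since $(w^*)^\pi D=0$, we may replace $R^*D$ by $\big(R^*-\sum_\pi q^*_\pi(w^*)^\pi\big)D$. By (4.3), this matrix has its spectrum in the open left half-plane.

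For $m=0$, the first equation gives $\dot z=O(\epsilon+e^{-ct})$, and the third then gives the same bound for $D$.

Assume the claim for $m-1$, and expand all functions of $x$ in powers of $\xi$. Every trait term contains a factor $\alpha$, so it has a small expansion to order $m$. We now treat the three equations in turn.

- In the first equation, the remaining term is a product of two factors with small expansions to order $m-1$. This proves the claim for $\dot z$.
- In the second, $v(x)-v'(x^*)\xi$ is at least quadratic in $\xi$. The linear fact proves the claim for $\xi$.
- In the third, $R(x)-R^*$ and $\frac d{dt}z^\pi$ now have small expansions to order $m$. The linear fact proves the claim for $D$.

This completes the induction.

As in Step 3 of Section 4.4, the terms of order $k$ in $\dot z_i$ have the form $z_i(f^k_i+f^k_*)$, where $f_i^k$ is given by (3.1) for $\alpha^{\otimes k}$. The identity $\sum_i\dot z_i=0$ determines $\sum_kf^k_*$ up to the permitted error, and (3.5) follows. In the equation for $\dot z_i$, only the trait terms contribute at order one, and they give (4.8) at $x^*$. ∎

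### 4.6 Proof of Theorem 4

**Averaging of the weights.** The paths of totals have a common Lipschitz constant. The paths $\mathbb R\to K$ with this constant form a compact space for locally uniform convergence. Lemma 6 and (4.8) apply to all of them. They give $\theta(t)=\Theta(x(t+\cdot))$, where $\Theta$ is continuous on this space. Indeed, $w(0)$ and $q(0)$ are uniform limits of transition probabilities over bounded intervals.

Consider any sequence of solutions with $\epsilon\to0$, and of time windows in $[0,\infty)$ whose lengths tend to infinity. Take the empirical measures of the shifted paths $x(t+\cdot)$ over these windows. Every limit is invariant under shifts. It is carried by complete orbits of $v$ in $K$, since $\dot x=v(x)+O(\epsilon)$. By assumption there is only one such measure, and the integral of $\Theta$ against it is $\bar\theta$.

Consequently, for each $\eta>0$ there is $L$ such that, for small $\epsilon$, the mean of $\theta(t)$ over any window of length $L$ is within $\eta$ of $\bar\theta$.

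**Proof of (a).** All slot types communicate, so the argument of Lemma 6 gives a positive lower bound for every $w_s(t)$. Hence $y_i\le Cz_i$ and $|\dot z_i|\le C\epsilon z_i$. In particular $y_i(0)\le Ce^{C\epsilon t}z_i(t)$. Dividing (3.4) by $z_i$ gives
$$\frac d{dt}\log z_i=\epsilon\big((\Lambda(t)z)_i-z^T\Lambda(t)z\big)+O(\epsilon^2+\epsilon e^{-ct}),$$
where $\Lambda(t)$ is built from $\theta(t)$ and $\hat\alpha$.

On a window of length $L$, $z$ changes by $O(\epsilon L)$. So in the time integral of this equation over $[t_0,t_0+\tau/\epsilon]$, we may replace $\Lambda(t)$ by $\Lambda$. The total error is $O\big((T+1)(\eta+\epsilon L+\epsilon)\big)$. Subtract the integral equation of $\log\bar z_i$, and use $|z_i-\bar z_i|\le|\log z_i-\log\bar z_i|$. Gronwall's lemma proves (a).

**Proof of (b).** We use the standard average Lyapunov function argument [8, 9, 19]. Put $\Phi(z)=\prod_iz_i^{\zeta_i}$ and $G(z)=\zeta^T\Lambda z-z^T\Lambda z$, so that $(\log\Phi(\bar z))'=G(\bar z)$.

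Let $\mu$ be an ergodic measure of the replicator flow on the boundary, with mean $\hat z$. It is carried by the relative interior of a face. For $i$ in that face, recurrence and the ergodic theorem applied to $(\log\bar z_i)'$ give $(\Lambda\hat z)_i=\int z^T\Lambda z\,d\mu$. So $\hat z$ is a boundary equilibrium, and $\int G\,d\mu=G(\hat z)>0$. By ergodic decomposition, $G$ has positive integral for every invariant measure on the boundary.

It follows that, for some $T$, we have $\int_0^TG(\bar z)\,d\tau\ge2$ along every boundary orbit. Otherwise a limit of empirical measures would give an invariant measure with $\int G\le0$. By continuity, the integral is at least $1$ whenever $\Phi(\bar z(0))\le\delta_0$, for some $\delta_0>0$.

By (a), for small $\epsilon$, $\log\Phi(z)$ gains at least $1/2$ over each interval of length $T/\epsilon$ that starts in $\{\Phi\le\delta_0\}$. It loses at most $CT$ within any interval of that length. Hence eventually $\Phi(z)\ge\delta_0e^{-2CT}$. Since $z_i\ge\Phi(z)^{1/\zeta_i}$, (b) follows.

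**Proof of (c).** Choose $\delta,\eta>0$ such that $(\Lambda z)_i-z^T\Lambda z\le-\eta$ for all $i\ne j$ whenever $z_j\ge1-\delta$. This region is forward invariant for the replicator equation. By (a), over an interval of length $1/\epsilon$ that starts in the region, each $z_i$ with $i\ne j$ is multiplied by at most $e^{-\eta/2}$. The interval therefore ends in the region, and we iterate. ∎

## 5. Illustration: SIS dynamics with up to $M$ infections per host

### 5.1 The model and its invasion fitnesses

Let $X_n(\sigma)$, for $1\le n\le M$, be the proportion of hosts carrying $\sigma_1,\dots,\sigma_n$, in order of acquisition. Let $T$ be the total prevalence and $X_0=1-T$. With $\sigma^-=(\sigma_1,\dots,\sigma_{n-1})$, the system is
$$\dot X_n(\sigma)=k_{\sigma^-,\sigma_n}F_{\sigma_n}X_{n-1}(\sigma^-)-\Big(m_\sigma+\sum_jk_{\sigma,j}F_j\Big)X_n(\sigma),\tag{5.1}$$
$$F_j=\beta(1+b_j)\sum_{n,\sigma}X_n(\sigma)\sum_{s=1}^ne_s(\sigma)\mathbf 1_{\sigma_s=j}.$$
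In this section $m$ is the neutral rate of clearance plus death, $\gamma$ is the clearance rate, and $\beta>m$. The small traits $b_i,\nu_i,u_{ij},\omega_{ij},\kappa_{ij}$ enter as follows.

| Parameter | Meaning | Value for a host with $n$ infections |
|---|---|---|
| $m_\sigma$, $n=1$ | loss of a single infection | $m+\gamma\nu_{\sigma_1}$ |
| $m_\sigma$, $n\ge2$ | loss of a coinfection | $m+\gamma\binom n2^{-1}\sum_{s<s'}u_{\sigma_s\sigma_{s'}}$ |
| $e_s(\sigma)$, $n\geq2$ | share of slot $s$ in transmission | $\frac1n+\binom n2^{-1}\big(\sum_{s'>s}\omega_{\sigma_s\sigma_{s'}}-\sum_{s'<s}\omega_{\sigma_{s'}\sigma_s}\big)$ |
| $k_{\sigma,j}$, $1\le n<M$ | susceptibility to strain $j$ | $k_n\big(1+\frac1n\sum_s\kappa_{\sigma_sj}\big)$, with $k_n>0$ |

We set $e_1=1$ for $n=1$, $k_{\sigma,j}=1$ for $n=0$, and $k_{\sigma,j}=0$ for $n=M$. For $M=2$ this is the system of [10]. Hypotheses (H1)–(H3) hold on $\mathcal D=\{x_n>0,\ T<1\}$.

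In the single-strain model, $\dot T=\beta T(1-T)-mT$, and the equations for the $x_n$ are triangular and linear once $T$ is known. So there is an exponentially stable equilibrium $x^*$ that attracts all of $\mathcal D$, with $T^*=1-m/\beta$. Define
$$p_n=\frac{x_n^*}{T^*},\qquad \bar p_n=\sum_{l\ge n}p_l,\qquad h_n=\frac1{\bar p_n}\sum_{l\ge n}\frac{p_l}l,\qquad \phi=\frac m{\sum_nnp_nh_n}.$$
The equilibrium flux into class $n$ is $mT^*\bar p_n$. Thus $k_n\beta T^*p_n=m\bar p_{n+1}$, and every positive distribution $(p_n)$ arises for suitable $k_n$.

**Proposition 7.** *Theorems 2, 3 and 4 apply to (5.1), and the invasion fitnesses are*
$$\boxed{\begin{aligned}\lambda_i^j={}&\Theta_1(b_i-b_j)+\Theta_2(\nu_j-\nu_i)+\Theta_3(2u_{jj}-u_{ij}-u_{ji})\\&+\Theta_4(\omega_{ij}-\omega_{ji})+\Theta_5(\kappa_{ji}-\kappa_{jj})+\Theta_6(\kappa_{ji}-\kappa_{ij}),\end{aligned}}$$
*where*
$$\Theta_1=\phi,\qquad\Theta_2=\frac{\gamma\phi}mp_1h_1,\qquad\Theta_3=\frac{\gamma\phi}m\sum_{n\ge2}p_nh_n,\qquad\Theta_4=\phi\,\bar p_2,$$
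$$\Theta_5=\phi\sum_{n<M}\bar p_{n+1}(2h_{n+1}-h_n),\qquad\Theta_6=\phi\sum_{n<M}\bar p_{n+1}(h_n-h_{n+1}).$$

*Proof.* At $x^*$, a lineage in slot $s$ of class $n$ jumps at rate $m\bar p_n/p_n$. If $s<n$, it moves to slot $s$ of class $n-1$. If $s=n$, it moves to each slot of class $l$ with probability $p_l/l$. The same transitions have positive rates throughout $\mathcal D$. So all slot types communicate, and (E) holds for the class $n=1$.

Using $\bar p_nh_n=\bar p_{n+1}h_{n+1}+p_n/n$ and $\sum_n\bar p_nh_n=1$, one checks that the stationary law is $w^*_{n,s}=\phi p_nh_n/m$. Distinct slots never trace back to the same slot. The neutral manifold therefore consists of the product states $P_n=z^{\otimes n}$.

Put $c_n=w^*_{n,s}/x_n^*=\phi h_n/(mT^*)$. Let $V^1$ be the part of (5.1) that is linear in the traits, evaluated at the product state. By Step 3 of Section 4.4, the first-order term of $\dot z_i$ is
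$$\sum_nc_n\sum_\sigma V^1_n(\sigma)\sum_s\big(\mathbf 1_{\sigma_s=i}-z_i\big).$$
A slot contributes only if the perturbed rate depends on its strain, because slots are independent. This gives the following contributions to $f_i$.

- *Transmission.* Each new infection into class $n$ has value $c_n$. The contribution is $b_i\sum_nmT^*\bar p_nc_n=\phi b_i$.
- *Shares.* The trait $\omega$ multiplies $F_i$ by $1+\bar p_2((\omega-\omega^T)z)_i$. It acts like $b_i$ and contributes $\phi\bar p_2((\omega-\omega^T)z)_i$.
- *Clearance.* The contributions are $-\gamma x_1^*c_1\nu_i$ and $-\gamma\sum_{n\ge2}x_n^*c_n\,((u+u^T)z)_i$.
- *Susceptibility.* On passing from class $n$ to class $n+1$, the incoming strain gains $c_{n+1}$ and each resident slot loses $c_n-c_{n+1}$. The contribution is $\sum_{n<M}mT^*\bar p_{n+1}\big(c_{n+1}(\kappa^Tz)_i-(c_n-c_{n+1})(\kappa z)_i\big)$.

Evaluating $f_i-f_j$ at the pure state of strain $j$ gives the formula. ∎

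As a check, take $M=2$, and write $I^*=x_1^*$, $D^*=x_2^*$ and $\Delta=2T^{*2}-I^*D^*$. Then
$$(\Theta_1,\dots,\Theta_5)=\frac1\Delta\Big(2mT^{*2},\ \gamma I^*(I^*+T^*),\ \gamma T^*D^*,\ 2mT^*D^*,\ k_1\beta T^*I^*D^*\Big),\qquad\frac{\Theta_6}{\Theta_5}=\frac{I^*}{D^*}.$$
These are the coefficients of [10]. The factor $k_1$ appears because $\kappa$ is a relative perturbation.

### 5.2 Triple infections can reverse the effect of strain-specific resistance

Suppose that the only non-neutral trait is a slight resistance to reinfection by a strain already carried: $\kappa_{ij}=-\epsilon\mathbf 1_{i=j}$. Then $\lambda_i^j=\epsilon\Theta_5$ for all $i\ne j$.

If $\Theta_5>0$, take $\zeta$ uniform. Then $\zeta^T\Lambda z-z^T\Lambda z$ is a positive multiple of $\sum_iz_i^2-1/N$, which is positive on the boundary. By Theorem 4(b), all $N$ strains persist. If $\Theta_5<0$, Theorem 4(c) shows that any strain that is common enough excludes all the others.

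For $M=2$ we have $\Theta_5=\phi p_2^2/2>0$, so strain-specific resistance always gives coexistence. For $M=3$ and $(p_1,p_2,p_3)=(1-2\delta,\delta,\delta)$, we have $(h_1,h_2,h_3)=(1-\frac{7\delta}6,\frac5{12},\frac13)$, and
$$\Theta_5=\frac{\phi\,\delta\,(28\delta-1)}{12}.$$
This is negative for $\delta<1/28$, for instance with 94% single, 3% double and 3% triple infections.

In this regime doubly infected hosts are much more susceptible than singly infected ones. A second copy of a resident strain then mainly opens the host to a third infection, which dilutes it. Resisting that second copy benefits common strains, and diversity is lost.

## 6. Concluding remarks

The replicator equation of [10, 15] follows from the interchangeability of identical strains. So do the additivity of trait effects and the fact that their weights do not depend on the strains. Global attraction of the neutral manifold needs no separate proof for each model: it is enough to check the graph condition (E). Near a stable equilibrium, the first-order weights require only the stationary law and the absorption probabilities of a finite Markov chain. The proof of Theorem 3 is a finite algorithm for the higher-order weights. These include the second-order term that [10] identifies as necessary in its degenerate case, although we have not evaluated that term here.

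The results have limits. When prevalence is chaotic, the weights in Theorem 2 depend on the realised path of totals, so (3.4) fixes the form of selection without being a closed equation. The error constants may depend on $N$, although the weights do not. Condition (E) cannot simply be dropped: if two slots are always transmitted together, pairs of strains become the units of selection. Mutation is excluded by (H3). Infinitely many host classes, and migration as slow as selection [11, 16], are also outside our setting.

## References

[1] F. Alberti, E. Baake, I. Letter, S. Martínez. Solving the migration-recombination equation from a genealogical point of view. *J. Math. Biol.* 82 (2021). arXiv:2004.08958.

[2] S. Alizon. Co-infection and super-infection models in evolutionary epidemiology. *Interface Focus* 3 (2013).

[3] G. Ansmann, T. Bollenbach. Building clone-consistent ecosystem models. *PLoS Comput. Biol.* 17 (2021).

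[4] E. Baake, M. Baake. Haldane linearisation done right: solving the nonlinear recombination equation the easy way. *Discrete Contin. Dyn. Syst.* 36 (2016). arXiv:1606.05175.

[5] M. van Baalen, M. W. Sabelis. The dynamics of multiple infection and the evolution of virulence. *Am. Nat.* 146 (1995).

[6] P. Diao, D. Guillot, A. Khare, B. Rajaratnam. Differential calculus on graphon space. *J. Combin. Theory Ser. A* 133 (2015).

[7] M. Durinx, J. A. J. Metz, G. Meszéna. Adaptive dynamics for physiologically structured population models. *J. Math. Biol.* 56 (2008).

[8] J. Hofbauer, K. Sigmund. *Evolutionary Games and Population Dynamics.* Cambridge University Press, 1998.

[9] W. Jansen. A permanence theorem for replicator and Lotka–Volterra systems. *J. Math. Biol.* 25 (1987).

[10] T. M. T. Le, E. Gjini, S. Madec. Quasi-neutral dynamics in a coinfection system with $N$ strains and asymmetries along multiple traits. *J. Math. Biol.* 87 (2023). arXiv:2104.07289.

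[11] T. M. T. Le, S. Madec. Spatiotemporal evolution of coinfection dynamics: a reaction–diffusion model. *J. Dynam. Differential Equations* (2023).

[12] S. Lion. Class structure, demography, and selection: reproductive-value weighting in nonequilibrium, polymorphic populations. *Am. Nat.* 191 (2018).

[13] M. Lipsitch, C. Colijn, T. Cohen, W. P. Hanage, C. Fraser. No coexistence for free: neutral null models for multistrain pathogens. *Epidemics* 1 (2009), 2–13.

[14] S. Madec, N. Cinardi, E. Gjini. Multi-strain SIS dynamics with coinfection under host population structure. arXiv:2602.00193 (2026).

[15] S. Madec, E. Gjini. Predicting $N$-strain coexistence from co-colonization interactions: epidemiology meets ecology and the replicator equation. *Bull. Math. Biol.* 82 (2020).

[16] S. Madec, E. Gjini. Derivation of a spatial replicator system with environmental heterogeneity from a co-colonization SIS model with $N$ strains and $P$ patches. arXiv:2510.25291 (2025).

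[17] G. Meszéna, M. Gyllenberg, F. J. Jacobs, J. A. J. Metz. Link between population dynamics and dynamics of Darwinian evolution. *Phys. Rev. Lett.* 95 (2005).

[18] T. Priklopil, L. Lehmann. Metacommunities, fitness and gradual evolution. *Theor. Popul. Biol.* 142 (2021).

[19] S. J. Schreiber. Criteria for $C^r$ robust permanence. *J. Differential Equations* 162 (2000).

[20] C. E. Tarnita, N. Wage, M. A. Nowak. Multiple strategies in structured populations. *Proc. Natl. Acad. Sci. USA* 108 (2011).
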